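\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title{Quasi-Gorenstein double covers in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal integral excellent scheme of positive dimension with a canonical sheaf and an ample line bundle. We prove that $X$ has a normal quasi-Gorenstein Galois cover of degree two, which is Gorenstein when $X$ is Cohen--Macaulay. There is no condition on the characteristic or on the residue fields. For local rings excellence is not needed, and in positive characteristic it can be dropped at the cost of a larger degree. In the opposite direction, we construct a proper normal surface and a Noetherian normal domain with a canonical module that have no $\QQ$-Gorenstein finite cover of any degree.
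\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many arguments about singularities become simpler when the canonical divisor is Cartier, and a finite morphism is often the most convenient way to reach that situation. A \emph{finite cover} of a normal integral scheme $X$ will mean a finite surjective morphism $\pi\colon Y\to X$ with $Y$ normal and integral. It is \emph{quasi-Gorenstein} if $K_Y$ is Cartier, and a \emph{Galois double cover} if the extension of function fields is separable of degree two. Which schemes have a quasi-Gorenstein finite cover, and how small can its degree be?

When $2$ is invertible on $X$, a construction of Kawamata \cite{Kawamata} produces a quasi-Gorenstein double cover from any reduced divisor in $|-2K_X+2H|$, where $H$ is Cartier; see also \cite[Lemma 3.5]{McDonald} and \cite[Theorem 1.1]{Tavanfar}. It thus applies wherever a suitable Bertini theorem is available. Griffith \cite{Griffith} used the Galois closure of a Noether normalization followed by a canonical cover, which requires the index to be prime to the residue characteristic. Building on this, Tavanfar removed all restrictions on the characteristic in two settings. To our knowledge, his are the strongest earlier results.

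\begin{theorem}[{\cite[Theorems 2.5 and 3.6]{Tavanfar}}]\label{Tav}
A complete local normal domain has a generically separable quasi-Gorenstein finite cover. A normal projective variety over a field has a quasi-Gorenstein finite cover.
\end{theorem}

The degrees of these covers depend on $X$, and their Cohen--Macaulay locus is not controlled. We show that degree two suffices, with no base field, completeness or projectivity. Consider the following condition.
\begin{itemize}
\item[$(\dagger)$] There is a closed subset $Z\subsetneq X$ such that every prime divisor disjoint from $Z$ is Cartier.
\end{itemize}
It holds if some non-empty open subset of $X$ is regular, and so for every excellent $X$. It also holds for every semilocal $X$ of positive dimension, with $Z$ the set of closed points.

\begin{theorem}\label{Main}
Let $X$ be a Noetherian normal integral scheme of positive dimension with function field $K$. Assume that $X$ has a canonical sheaf $\cO_X(K_X)$ and an ample invertible sheaf (the latter is automatic if $X$ is affine).
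\begin{enumerate}[(i)]
\item If $(\dagger)$ holds or $\chr K=2$, then there are a Cartier divisor $H$ and a Galois double cover $\pi\colon Y\to X$ with
\[
\pi_*\cO_Y\cong\cO_X\oplus\cO_X(K_X-H),\qquad \omega_Y\cong\pi^*\cO_X(H).
\]
Thus $Y$ is quasi-Gorenstein. It is Gorenstein at all points above $x\in X$ if and only if $X$ is Cohen--Macaulay at $x$.
\item If $\chr K=p>0$, then, whether or not $(\dagger)$ holds, $X$ has a generically separable quasi-Gorenstein finite cover of degree at most $2p^2$.
\end{enumerate}
\end{theorem}

Part (i) contains Theorem \ref{Tav}, which is trivial in dimension zero. It gives the separability anticipated in \cite[Remark 3.7]{Tavanfar}, and its degree is the least possible unless $X$ is already quasi-Gorenstein. It applies, for instance, to all normal local domains with a canonical module and to normal quasi-projective schemes over $\mathbb Z$, or over any excellent ring with a dualizing complex. Neither ampleness nor $(\dagger)$ can simply be omitted.

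\begin{theorem}\label{Sharp}
\leavevmode
\begin{enumerate}[(i)]
\item Over every field $k$ there is a proper normal variety with no $\QQ$-Gorenstein finite cover. If $k$ is not algebraic over a finite field, it can be chosen to be a surface with an ample family of line bundles.
\item Let $k$ be a countable algebraically closed field. There is a three-dimensional Noetherian normal Cohen--Macaulay domain $R$ with a canonical module, whose local rings are essentially of finite type over $k$, such that the following holds. If $\chr k=0$, then $R$ has no $\QQ$-Gorenstein finite cover. If $\chr k=p$, then it has none of degree less than $p$.
\end{enumerate}
\end{theorem}

We do not determine the best degree in Theorem \ref{Main}(ii) for odd $p$.

Our covers have the same shape as Kawamata's. Algebra structures on $R\oplus\omega_R$ are a familiar source of Gorenstein rings \cite{Fossum,BDS}, and double covers in characteristic two are classical \cite[Chapter 0]{CD}. The difficulty is to make the cover normal. In positive characteristic, wild ramification confines this problem to finitely many divisors (Section \ref{S2}). In mixed characteristic, we put all components of $\dv(2)$ into the branch divisor. What remains is to find a reduced divisor on a general Noetherian scheme, where the Bertini theorems over a field or a local ring \cite{Flenner,Trivedi,Poonen,LM} do not apply. Theorem \ref{Bertini} provides reducedness along any given proper closed subset, and this turns out to be enough. Its proof borrows the use of derivations of complete local rings from Flenner \cite{Flenner}, and perturbation by $p$-th powers as in Poonen \cite{Poonen}.

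Section \ref{S4} contains the counterexamples. In Section \ref{S5} we extend a factoriality criterion from \cite{Tavanfar} to all Noetherian normal domains, including the case of residue characteristic two that was left open there.

\section{Quasi-Gorenstein finite cover: the positive characteristic case}\label{S2}

In this section and the next, $X$ is a Noetherian normal integral scheme of positive dimension with an ample invertible sheaf, and $K$ is its function field. For a prime divisor $P$, we write $\cO_P$ for its local ring, $v_P$ for its valuation and $\varpi_P$ for a uniformizer. The coefficient of $P$ in a Weil divisor $D$ is $D_P$. By ampleness, every proper closed subset of $X$ lies in the support of a non-zero effective ample Cartier divisor with affine complement.

A \emph{canonical sheaf} is a coherent sheaf $\omega_X$ whose stalks are canonical modules of the local rings, that is, their completions are the Matlis duals of the top local cohomology modules. A dualizing complex provides one. We use two standard facts \cite{HK,Aoyama}. The sheaf $\omega_X$ is reflexive of rank one, so $\omega_X\cong\cO_X(K_X)$ for a Weil divisor $K_X$. For a finite cover $\pi\colon Y\to X$, the $\cO_Y$-module $\omega_Y=\mathcal{H}om(\pi_*\cO_Y,\omega_X)$ is a canonical sheaf of $Y$.

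\begin{lemma}\label{Approx}
Let $A$ be an ample Cartier divisor, $D$ a Weil divisor and $T$ a finite set of prime divisors. For all sufficiently divisible $m>0$ there is $f\in K^*$ such that $\dv(f)+D+mA$ is effective and has no component in $T$.
\end{lemma}

\begin{proof}
By \cite[4.5.4]{EGA}, there is an effective divisor $A'\sim eA$, with $e>0$, whose complement $V$ is affine and contains the generic points of the members of $T$. The approximation theorem for Krull domains gives $f_0\in K^*$ such that $\dv(f_0)+D$ is effective on $V$ and has no component in $T$. Then $\dv(f_0)+D+jA'$ is effective for all $j\gg0$.
\end{proof}

All the covers in Theorem \ref{Main} come from the next lemma.

\begin{lemma}\label{Trinomial}
Let $L$ be a Weil divisor, $n\ge2$, $a\in H^0(X,\cO_X((n-1)L))$ and $b\in H^0(X,\cO_X(nL))$. Suppose that for each prime divisor $P$ the polynomial
\begin{equation}\label{local}
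T^n+\varpi_P^{(n-1)L_P}a\,T+\varpi_P^{nL_P}b\ \in\ \cO_P[T]
\end{equation}
is either Eisenstein or separable modulo $\varpi_P$, and that it is Eisenstein for at least one $P$. Then $K'=K[y]/(y^n+ay+b)$ is a field, and the normalization $\pi\colon Y\to X$ of $X$ in $K'$ satisfies
\[
\pi_*\cO_Y=\bigoplus_{i=0}^{n-1}\cO_X(-iL)\,y^i .
\]
In particular $\pi$ is finite. If $X$ has a canonical sheaf, then $K_Y\sim\pi^*(K_X+(n-1)L)$.
\end{lemma}

\begin{proof}
The element $y_P=\varpi_P^{L_P}y$ is a root of \eqref{local}, so $K'$ is a field by Eisenstein's criterion. For each $P$, the ring $\cO_P[y_P]$ is either a discrete valuation ring or \'etale over $\cO_P$. It is therefore the integral closure of $\cO_P$ in $K'$. Since $X$ is normal, integrality can be tested at the prime divisors. This gives the formula for $\pi_*\cO_Y$.

Let $\lambda\colon K'\to K$ take the coefficient of $y^{n-1}$, so that $\Hom_K(K',K)=K'\lambda$. The functional taking the coefficient of $y_P^{n-1}$ is $\varpi_P^{-(n-1)L_P}\lambda$, and it freely generates $\Hom_{\cO_P}(\cO_P[y_P],\cO_P)$ over $\cO_P[y_P]$. Hence the subsheaves $\mathcal{H}om(\pi_*\cO_Y,\cO_X(K_X))$ and $\cO_Y(\pi^*(K_X+(n-1)L))\lambda$ of $K'\lambda$ agree in codimension one. Both are reflexive, so they are equal.
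\end{proof}

\begin{proposition}\label{Wild}
Suppose that $\chr K=p>0$. Let $n$ be a positive multiple of $p$ and $L$ a Weil divisor. Then there are a Cartier divisor $H$ and $b\in K$ such that $y^n+y+b$ satisfies the hypotheses of Lemma \ref{Trinomial} for the divisor $L+H$. The resulting cover is generically separable. If $X$ is affine, then $H$ can be taken principal.
\end{proposition}

\begin{proof}
Choose a non-zero effective ample Cartier divisor $G$ whose support contains that of $L$. If $X$ is affine, take $G$ principal. By Lemma \ref{Approx} there are $m$ and $b$ such that $L+mG$ has positive coefficient at every component of $G$, and
\[
\dv(b)+n(L+mG)-G_{\rm red}
\]
is effective and shares no component with $G$. Put $H=mG$. The polynomial \eqref{local} is then Eisenstein at each component of $G$. At every other prime divisor it is $T^n+T+b$, whose derivative is $1$.
\end{proof}

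\begin{proof}[Proof of Theorem \ref{Main}(ii)]
Apply Proposition \ref{Wild} with $n=p$ and $L=2K_X$. We obtain $\pi_1\colon Y_1\to X$ with
\[
K_{Y_1}\sim(2p-1)\pi_1^*K_X+(p-1)\pi_1^*H_1,
\]
where $H_1$ is Cartier. The scheme $Y_1$ has an ample invertible sheaf, so we may apply the proposition to it with $n=2p$ and $L=-\pi_1^*K_X$. This gives $\pi_2\colon Y_2\to Y_1$ with
\[
K_{Y_2}\sim\pi_2^*\big((p-1)\pi_1^*H_1+(2p-1)H_2\big),
\]
where $H_2$ is Cartier. Thus $Y_2\to X$ is the required cover.
\end{proof}

\section{Quasi-Gorenstein double cover: the general case}\label{S3}

The main work of this section is the Bertini theorem, Theorem \ref{Bertini}. We first show that, over any normal local ring, the translates of a function by constants have only finitely many possible multiple zeros.

\begin{lemma}\label{Derivations}
Let $A$ be a Noetherian normal local domain of dimension at least two, with fraction field $K$. There are finitely many non-zero derivations $\partial_i\colon K\to\Omega_i$ into extension fields of $K$ with the following property. Let $\varphi\in K$ satisfy $\partial_i\varphi\ne0$ for all $i$. Then there is a finite set $\Crit(\varphi)$ of height one primes of $A$ such that, for every height one prime $Q$ and every $c\in K$ killed by all the $\partial_i$,
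\[
v_Q(\varphi+c)\ge2\quad\Longrightarrow\quad Q\in\Crit(\varphi).
\]
\end{lemma}

\begin{proof}
Let $B_i$ run through the quotients of $\widehat A$ by its minimal primes, and let $\Omega_i$ be the fraction field of $B_i$. By flatness $A$ embeds in $B_i$, and $\dim B_i\ge\depth A\ge2$. Cohen's structure theorem, with Gabber's refinement in characteristic $p$ \cite{KS}, shows that $B_i$ is a finite generically separable extension of a ring $\Lambda[[z_1,\dots,z_r]]$. Here $r\ge1$ and $\Lambda$ is a field or a discrete valuation ring. Extend $\partial/\partial z_1$ to $\Omega_i$ and clear denominators to obtain a non-zero derivation $\partial_i\colon B_i\to B_i$. It is continuous by the Leibniz rule, and $A$ is dense in $B_i$. So it is non-zero on $K$.

Write $\partial_i\varphi=\alpha_i/\beta_i$ with $\alpha_i,\beta_i\in B_i\setminus\{0\}$. Suppose that $v_Q(\varphi+c)\ge2$. A minimal prime of $Q\widehat A$ has height one and contracts to $Q$. Hence some $B_i$ has a height one prime $Q'$ lying over $Q$. Since $\varphi+c\in (Q')^2(B_i)_{Q'}$, we have $\partial_i\varphi\in Q'(B_i)_{Q'}$, and so $\alpha_i\in Q'$. There are only finitely many such pairs $(i,Q')$.
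\end{proof}

\begin{theorem}\label{Bertini}
Let $W\subsetneq X$ be closed and let $D$ be a Weil divisor. There are a Cartier divisor $H$ and $F\in K^*$ such that $\Gamma=\dv(F)+D+2H$ is effective, no component of $\Gamma$ is contained in $W$, and every component of $\Gamma$ that meets $W$ has multiplicity one.
\end{theorem}

\begin{proof}
Choose a non-zero effective ample Cartier divisor $G$ whose support contains $W$ and the support of $D$, and whose complement is affine, say $\Spec B$. We may replace $W$ by the support of $G$. By Lemma \ref{Approx}, after replacing $G$ by a multiple, there are $f,u\in K^*$ such that
\[
\dv(f)+D+2G\qquad\text{and}\qquad\dv(u)+2G
\]
are effective and share no component with $G$. In particular $f,u\in B$.

Put $D_m=D+2(m+1)G$. Call $t\in B$ \emph{$m$-small} if $t\in H^0(X,\cO_X(D_m-G))$. A given $t$ is $m$-small for all $m\gg0$. We shall take
\begin{equation}\label{F}
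F=fu^m+t,\qquad H=(m+1)G,\qquad\text{with $t$ being $m$-small.}
\end{equation}
For any such choice, $v_P(t)>v_P(fu^m)$ at each component $P$ of $G$. Thus $F\neq0$, and $\Gamma=\dv(F)+D_m$ is effective and shares no component with $G$. Its components correspond to the height one primes $Q$ of $B$ containing $F$, with multiplicities $v_Q(F)$.

\smallskip\noindent
\textbf{Step 1.} \emph{There is a finite set $\Sigma$ of points of codimension at least two, independent of $m$ and $t$, such that every component of $\Gamma$ meeting $G$ contains a point of $\Sigma$.}

Let $\Sigma$ consist of the associated points of the coherent sheaves
\[
\mathcal C_1=\frac{\cO_X(D_0)}{\cO_X(D_0-G)+\cO_Xf},\qquad
\mathcal C_2=\frac{\cO_X(2G)}{\cO_X(G)+\cO_Xu}.
\]
Both vanish off $G$ and at the generic points of $G$, so their supports have codimension at least two.

Let $Q$ be a component of $\Gamma$ meeting $G$, and let $x$ be a generic point of $Q\cap G$. Put $A=\cO_{X,x}$ and $I=\cO_X(D_0)_x$. Let $g\in A$ be an equation of $G$, and put $\tau=g^2u\in A$. Then
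\[
\mathcal C_{1,x}=I/(gI+Af),\qquad \mathcal C_{2,x}\cong A/(g,\tau),\qquad g^{2m}F\equiv f\tau^m\pmod{gI}.
\]
Since $A$ is normal, the associated primes of $M=I/Ag^{2m}F$ are the components of $\Gamma$ through $x$. None of them contains $g$, so $g$ is $M$-regular. One of them is $Q$, and $\dim A/Q=1$ by the choice of $x$, so $\depth M\le1$. Therefore $x$ is an associated point of
\[
M/gM=I/(gI+Af\tau^m).
\]
Filter this module by the images of $gI+Af\tau^j$ for $0\le j\le m$. The element $f\tau^j$ generates $I$ at every minimal prime of $g$. So, for $a\in A$, we have $af\tau^j\in gI$ if and only if $a\in gA$. It follows that the factors of the filtration are $\mathcal C_{1,x}$ and $m$ copies of $A/(g,\tau)$. Hence $x\in\Sigma$.

\smallskip\noindent
\textbf{Step 2.} \emph{Choice of an auxiliary function $h$.}

Apply Lemma \ref{Derivations} at each point of $\Sigma$. Let $\partial_1,\dots,\partial_s$ be all the resulting derivations, and let $\Crit(\varphi)$ now denote the union of the corresponding finite sets of prime divisors. If $\chr K=0$, let $N$ be the product of the positive residue characteristics of the points of $\Sigma$. Otherwise let $N=1$. Let $\mathcal Q_1$ be the set of height one primes of $B$ containing $fu$, and $\mathcal Q_2$ the set of those containing $N$ but not $fu$. We claim that there is a non-zero $h\in B$ such that
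\begin{equation}\label{h}
h\notin Q\ \ (Q\in\mathcal Q_1),\qquad h\in Q\ \ (Q\in\mathcal Q_2),\qquad \partial_i(f/h)\neq0\ \ (1\le i\le s).
\end{equation}

Prime avoidance gives $h_0\neq0$ satisfying the first two conditions. Let $C=\mathbb Z$ if $\chr K=0$, and $C=B^p$ if $\chr K=p$. This is an infinite subring of $B$, and the maps $\ell_i(b)=\partial_i(b/f)$ are $C$-linear on $B$. Let $\mathfrak b$ be a non-zero ideal contained in every member of $\mathcal Q_1\cup\mathcal Q_2$. Then $\ell_i(\mathfrak b)\ne0$. Otherwise, for $0\ne t\in\mathfrak b$ and all $b\in B$, we would have $0=\ell_i(bt)=(t/f)\partial_ib$, contrary to $\partial_i\neq0$.

Pick $t_i\in\mathfrak b$ with $\ell_i(t_i)\neq0$. Define $h_i=h_{i-1}+c_it_i$ inductively, choosing $c_i\in C$ so that $\ell_j(h_i)\ne0$ for all $j\le i$. Each of these conditions excludes at most one value of $c_i$. Then $h=h_s$ satisfies \eqref{h}.

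\smallskip\noindent
\textbf{Step 3.} \emph{The case $\chr K=p>0$.}

By prime avoidance, choose $e\in B$ outside every member of $\mathcal Q_1$ and inside every other prime of $B$ that belongs to $\Crit(f/h)$. Choose a multiple $m$ of $p$ such that $t=e^ph$ is $m$-small, and define $F$ by \eqref{F}.

Let $Q$ be a component of $\Gamma$ meeting $G$, so that $fu^m+e^ph\in Q$. If $fu\in Q$, then $eh\in Q$, which contradicts the choices of $e$ and $h$. So $fu\notin Q$, and hence $eh\notin Q$. In particular $Q\notin\Crit(f/h)$. Now
\[
\frac{F}{u^mh}=\frac fh+\Big(\frac{e}{u^{m/p}}\Big)^p,
\]
and derivations kill $p$-th powers. Step 1 and Lemma \ref{Derivations} give $v_Q(F)=1$.

\smallskip\noindent
\textbf{Step 4.} \emph{The case $\chr K=0$.}

Put $\varphi=fu^m/h$. For each $i$, the element
\[
\frac{\partial_i\varphi}{\varphi}=\frac{\partial_i(f/h)}{f/h}+m\,\frac{\partial_iu}{u}
\]
vanishes for at most one $m$. Fix $m$ such that $h$ is $m$-small and all $\partial_i\varphi$ are non-zero. If a prime divisor $Q$ has residue characteristic zero, then $v_Q(\varphi+c)>0$ for at most one integer $c$. So there is a positive integer $c\equiv1\pmod N$ such that $v_Q(\varphi+c)\le0$ for all $Q\in\Crit(\varphi)$ of residue characteristic zero. Define $F$ by \eqref{F} with $t=ch$.

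Let $Q$ be a component of $\Gamma$ meeting $G$. It contains a point $x\in\Sigma$. The integer $c$ is a unit at $x$, and hence at $Q$. As in Step 3, we get $fu\notin Q$ and $h\notin Q$. Thus $Q\notin\mathcal Q_2$, and so $N\notin Q$. A positive residue characteristic of $Q$ would also be that of $x$ and would divide $N$. Hence $Q$ has residue characteristic zero. Since $v_Q(\varphi+c)=v_Q(F)>0$, the choice of $c$ gives $Q\notin\Crit(\varphi)$. Lemma \ref{Derivations} now gives $v_Q(F)=1$.
\end{proof}

We can now realize any divisor class, up to a Cartier divisor, by a double cover.

\begin{theorem}\label{AnyDivisor}
Assume that $(\dagger)$ holds or that $\chr K=2$, and let $L$ be a Weil divisor. There are a Cartier divisor $H$ and a Galois double cover $\pi\colon Y\to X$ with
\[
\pi_*\cO_Y\cong\cO_X\oplus\cO_X(-L-H).
\]
If $X$ has a canonical sheaf, then $K_Y\sim\pi^*(K_X+L+H)$.
\end{theorem}

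\begin{proof}
If $\chr K=2$, this is Proposition \ref{Wild} with $n=2$. Assume that $\chr K\ne2$, and let $Z$ be as in $(\dagger)$. Choose a non-zero reduced effective divisor $\Theta$ containing every component of $\dv(2)$. Apply Theorem \ref{Bertini} to $W=Z\cup\Theta$ and $D=2L-\Theta$. We get
\[
\dv(F)+2L+2H_0=\Theta+\Gamma
\]
with $H_0$ Cartier. Write $\Gamma=\Gamma_1+2E$, where $\Gamma_1$ and $E$ are effective and $\Gamma_1$ is reduced. The components of $E$ are multiple components of $\Gamma$, so they miss $Z$. Therefore $E$ is Cartier. With $H=H_0-E$, the divisor
\[
\dv(F)+2(L+H)=\Theta+\Gamma_1
\]
is effective and reduced. Consider $y^2-F$ and the divisor $L+H$. The polynomial \eqref{local} is Eisenstein at each component of $\Theta+\Gamma_1$. At any other prime divisor, both its constant term and $2$ are units, so its reduction is separable. Lemma \ref{Trinomial} finishes the proof.
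\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(i)]
Take $L=-K_X$ in Theorem \ref{AnyDivisor}. Only the last assertion remains. If $\cO_{X,x}$ is Cohen--Macaulay, then $(\pi_*\cO_Y)_x\cong\cO_{X,x}\oplus\omega_{X,x}$ is a maximal Cohen--Macaulay module. The local rings of $Y$ above $x$ are then Cohen--Macaulay and quasi-Gorenstein, hence Gorenstein. The converse holds because $\cO_{X,x}$ is a direct summand of $(\pi_*\cO_Y)_x$.
\end{proof}

For local rings, the theorem characterizes the existence of a canonical module.

\begin{corollary}\label{Local}
Let $R$ be a Noetherian normal local domain which is not a field.
\begin{enumerate}[(i)]
\item For every divisorial ideal $I$ there is a Galois double cover $S$ with $S\cong R\oplus I$ as $R$-modules. The ring $S$ is local and has the same residue field as $R$.
\item The ring $R$ has a canonical module if and only if it is a direct summand of a quasi-Gorenstein double cover.
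\end{enumerate}
\end{corollary}

\begin{proof}
(i) Cartier divisors on $\Spec R$ are principal, so Theorem \ref{AnyDivisor} gives $S=R\oplus I'y$ with $I'\cong I$. Let $P$ be a prime at which \eqref{local} is Eisenstein. The only prime of $S$ above $P$ is $Q=P\oplus I'y$. By going down, every maximal ideal of $S$ contains $Q$. The assertion follows because $S/Q=R/P$.

(ii) One direction is Theorem \ref{Main}(i). Conversely, let $S=R\oplus I$ be a quasi-Gorenstein double cover, so that $I$ is reflexive of rank one. Then
\[
\widehat R\oplus\widehat I\cong\Hom_{\widehat R}(\widehat S,\omega_{\widehat R})\cong\omega_{\widehat R}\oplus\Hom_{\widehat R}(\widehat I,\omega_{\widehat R}).
\]
Both summands on the right are non-zero. Both summands on the left have endomorphism ring $\widehat R$, so they are indecomposable. By the Krull--Schmidt theorem, $\omega_{\widehat R}$ is isomorphic to $\widehat R$ or to $\widehat I$. Thus $R$ or $I$ is a canonical module.
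\end{proof}

\section{Schemes with no quasi-Gorenstein finite cover}\label{S4}

Both examples rest on the following observation. If $\pi\colon Y\to X$ is a finite cover and $D$ is Cartier on $Y$, then $\pi_*D$ is Cartier. Indeed, $D$ is principal over a neighborhood of any point of $X$, and $\pi_*\dv(f)$ is the divisor of the norm of $f$.

\subsection*{Proper varieties}
We glue two contractions in the manner of Schr\"oer's non-projective surfaces \cite{Schroer}. Recall that a scheme has an \emph{ample family of line bundles} if it is covered by affine open sets that are non-vanishing loci of global sections of line bundles.

\begin{lemma}\label{Surface}
Suppose that some elliptic curve $C$ over $k$, with origin $o$, has a rational point $q$ of infinite order. Then there is a proper normal surface $X\to\PP^1_k$ with an ample family of line bundles, containing two curves $E,E'$ that are birational to $\PP^1_k$ and lie in fibers, such that
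\[
M\cdot(E+E')=0\qquad\text{for every Cartier divisor $M$ on $X$.}
\]
\end{lemma}

\begin{proof}
Let $\widetilde X$ be the blow-up of $C\times\PP^1$ at $(o,0)$, $(q,0)$, $(o,\infty)$ and $(-q,\infty)$, with exceptional curves $e_1,\dots,e_4$ in this order. Let $C_0$, $C_\infty$ and $S_x$ be the strict transforms of $C\times\{0\}$, $C\times\{\infty\}$ and $\{x\}\times\PP^1$.

Choose $u\in k(C)$ with polar divisor $[o]+[q]$, and let $t$ be the coordinate on $\PP^1$. Over $\mathbb A^1=\PP^1\setminus\{\infty\}$, the pair $(tu,t)$ defines a proper morphism $\widetilde X|_{\mathbb A^1}\to\PP^1\times\mathbb A^1$ which contracts $C_0$ and no other curve. Its Stein factorization is a normal surface $X_0$, finite over $\PP^1\times\mathbb A^1$. The involution $(x,t)\mapsto(-x,1/t)$ gives a corresponding contraction $X_\infty$ of $C_\infty$ over $\PP^1\setminus\{0\}$. Gluing along $C\times\mathbb G_m$ gives a normal surface $X$, proper over $\PP^1$, and a morphism $\rho\colon\widetilde X\to X$ contracting exactly $C_0$ and $C_\infty$.

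Put $E=\rho(e_2)$ and $E'=\rho(e_4)$. For a Cartier divisor $M$ on $X$, put $a_i=\rho^*M\cdot e_i$. Then $\rho^*M+\sum a_ie_i$ is linearly equivalent to the pull-back of a divisor $N$ on $C$ plus a multiple of a fiber. Since $\rho^*M$ is trivial on $C_0$ and on $C_\infty$,
\[
a_1[o]+a_2[q]\sim N\sim a_3[o]+a_4[-q].
\]
Hence $(a_2+a_4)q=0$ in $C(k)$, and so $M\cdot(E+E')=a_2+a_4=0$.

On $X_0$, the divisor $S_o+S_q$ is the pull-back of $\{\infty\}\times\mathbb A^1$, so it is Cartier and ample. On $X_\infty$, the curves $S_o$ and $S_{-q}$ miss the singular point, so they are Cartier. Since $[o]+[q]\sim3[o]-[-q]$, the sheaves $\cO_{X_0}(S_o+S_q)$ and $\cO_{X_\infty}(3S_o-S_{-q})$ glue to a line bundle on $X$ which is ample on $X_0$. After twisting by a large multiple of the fiber over $\infty$, a section on $X_0$ of a power of this bundle extends to a global section vanishing on that fiber. So $X_0$ is covered by affine non-vanishing loci of global sections. By symmetry, so is $X_\infty$.
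\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}(i)]
Suppose first that $k$ is not algebraic over a finite field. A pair $(C,q)$ as in Lemma \ref{Surface} exists over $\QQ$. It also exists over $\mathbb F_p(s)$: twist an elliptic curve $C_1/\mathbb F_p$ by the quadratic extension $\mathbb F_p(C_1)/\mathbb F_p(s)$, and take the generic point of $C_1$. So such a pair exists over $k$.

Let $X,E,E'$ be as in the lemma. The semilocal ring $\cO_{X,E}\cap\cO_{X,E'}$ has two residue fields, both rational function fields over $k$. Choose a monic quadratic polynomial over this ring whose two reductions define smooth curves of genus two over $k$. Let $X'$ be the normalization of $X$ in the corresponding quadratic extension. Then $X'$ has an ample family of line bundles, and the curves of $X'$ above $E$ and $E'$ are birational to those genus two curves.

Suppose that $Y\to X'$ is a $\QQ$-Gorenstein finite cover, and let $\pi\colon Y\to X$ be the composite. Let $\mu\colon\widetilde Y\to Y$ be the minimal resolution, so that $\mu^*K_Y-K_{\widetilde Y}$ is effective and exceptional. Let $\Gamma\subset Y$ be a curve above $E$ or $E'$, with strict transform $\widetilde\Gamma$. It lies in a fiber over $\PP^1$, so $\widetilde\Gamma^2\le0$.

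We also have $\chi(\cO_{\widetilde\Gamma})<0$. To see this, extend scalars from the field $H^0(\cO_{\widetilde\Gamma})$ to $\bar k$. The resulting curve has $h^0=1$. It has $h^1\ge2$, because the normalization of any of its reduced components dominates a curve of genus two. Adjunction now gives
\[
K_Y\cdot\Gamma\ \ge\ K_{\widetilde Y}\cdot\widetilde\Gamma=-2\chi(\cO_{\widetilde\Gamma})-\widetilde\Gamma^2>0 .
\]
The divisor $\pi_*K_Y$ is $\QQ$-Cartier, and the projection formula yields
\[
\pi_*K_Y\cdot(E+E')=K_Y\cdot\pi^*(E+E')>0 .
\]
This contradicts Lemma \ref{Surface}.

For an arbitrary field $k$, construct $X'$ over $k(s)$. Spreading out, applying Nagata's compactification theorem and normalizing, we obtain a proper normal threefold over $k$ with a morphism to $\PP^1_k$ whose generic fiber is $X'$. A $\QQ$-Gorenstein finite cover of this threefold would restrict to one of $X'$.
\end{proof}

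\subsection*{A Noetherian domain}
Like Hochster's examples \cite{Hochster}, our ring has countably many prescribed singular points. We choose them so as to rule out every possible branch divisor.

Let $k$ be countable and algebraically closed. Let $A_0$ be the coordinate ring of the cone over $\PP^1\times\PP^1$ embedded by $\cO(1,2)$, with vertex $x_0$ and fraction field $K$. It is normal, Cohen--Macaulay, and smooth away from $x_0$. Its canonical class $(-2,-2)$ has infinite order in the local class group $\mathbb Z^2/\mathbb Z(1,2)$.

We identify prime divisors with their valuations on $K$. A \emph{stage} consists of:
\begin{itemize}
\item a finitely generated normal $k$-algebra $A$ with $A_0\subseteq A\subset K$;
\item closed points $x_0,\dots,x_n$ of $\Spec A$, called \emph{marked}, with local rings $\cO_0,\dots,\cO_n$;
\item a finite set $\mathcal S$ of prime divisors, each passing through a marked point.
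\end{itemize}
Call a $\QQ$-divisor $\Delta$ \emph{admissible} if its coefficients lie in $[0,1]$ and $K_{\Spec A}+\Delta$ is $\QQ$-Cartier at every marked point. A stage is \emph{obstructed} if no admissible divisor is supported on $\mathcal S$. The stage $(A_0,x_0,\emptyset)$ is obstructed.

\begin{lemma}\label{Step}
Take an obstructed stage and a prime divisor $D\notin\mathcal S$ through a marked point. Let $z_0$ be an unmarked closed point of $D$ that lies on no member of $\mathcal S$ and at which $\Spec A$ and $D$ are smooth. Then there is an obstructed stage
\[
\big(A',\ x_0,\dots,x_{n+1},\ \mathcal S\cup\{D,E\}\big)
\]
with $A\subset A'$ such that:
\begin{enumerate}[(a)]
\item $\Spec A'\to\Spec A$ is an isomorphism over a neighborhood of $x_0,\dots,x_n$;
\item $x_{n+1}$ is a Gorenstein point lying over $z_0$;
\item a local equation of $D$ at $z_0$ vanishes near $x_{n+1}$ only on $D$ and $E$.
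\end{enumerate}
\end{lemma}

\begin{proof}
The admissible divisors supported on $\mathcal S\cup\{D\}$ are the rational points of a rational polytope, possibly empty. The coefficient of $D$ is positive at each vertex, because the stage is obstructed. So this coefficient is bounded below by some $\varepsilon>0$. Fix an integer $N>1/\varepsilon$.

Choose regular parameters $x,y,z\in A$ at $z_0$ such that $x$ defines $D$ there and $z$ vanishes at no marked point. Put $w=xy/z^N$, and let $A'$ be the normalization of $A[w]$. Then (a) holds, since $A'[1/z]=A[1/z]$. Localizing
\[
\cO_{z_0}[w]\cong\cO_{z_0}[W]/(xy-z^NW)
\]
at $(x,y,z,w)$ gives a three-dimensional hypersurface which is regular off the curve $x=y=z=0$, and hence normal. It is the local ring of a closed point $x_{n+1}$ of $\Spec A'$, which proves (b).

In this ring $D=V(x,w)$. With $E=V(x,z)$ we have $\dv(x)=D+NE$, which proves (c). The divisor $E$ is not $\QQ$-Cartier at $x_{n+1}$, since it meets the surface $V(y,w)$ only in the closed point.

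Suppose that $\Delta$ is admissible for the new stage and supported on $\mathcal S\cup\{D,E\}$. Let $\delta$ and $\delta'$ be its coefficients at $D$ and $E$. As $z$ vanishes on $E$, this divisor contains none of $x_0,\dots,x_n$. Hence $\delta\ge\varepsilon$. No member of $\mathcal S$ contains $x_{n+1}$, so $\delta D+\delta'E$ is $\QQ$-Cartier there. This forces $\delta'=N\delta>1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}(ii)]
Enumerate $K^*=\{f_1,f_2,\dots\}$. Starting from $(A_0,x_0,\emptyset)$, we proceed in rounds. From the end of round $i$ onward, the following will hold.
\begin{itemize}
\item[$(*_i)$] Each prime divisor through a marked point along which one of $f_1,\dots,f_i$ has a zero or a pole belongs to $\mathcal S$.
\end{itemize}

In round $i$, as long as some prime divisor $D\notin\mathcal S$ through a marked point has $v_D(f_i)\ne0$, apply Lemma \ref{Step} to it. Choose $z_0$ off all components of $\dv(f_1),\dots,\dv(f_i)$ other than $D$. By $(*_{i-1})$, the functions $f_1,\dots,f_{i-1}$ are units at $z_0$, and hence at the new marked point. By (c), the zeros and poles of $f_i$ at the new point are only $D$ and $E$, which now belong to $\mathcal S$. So the number of divisors to be treated drops by one, and we reach $(*_i)$ after finitely many steps.

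We end the round with a localization. Consider each pair among $f_1,\dots,f_i$ that lies in $A$ and has no common zero at a marked point. By prime avoidance, the ideal it generates contains an element vanishing at no marked point. Invert one such element for each pair.

Let $R$ be the union of all the rings $A$. The marked points define maximal ideals $\fm_j$ of $R$ with $R_{\fm_j}=\cO_j$. Each non-zero element of $R$ lies in only finitely many $\fm_j$, because $f_i$ is a unit at all points marked after round $i$.

There are no other maximal ideals. If $\mathfrak n$ were one, choose $0\ne f\in\mathfrak n$, and then $0\neq g\in\mathfrak n$ outside the finitely many $\fm_j$ containing $f$. The localization at the end of a late round would give $(f,g)=R$, which is absurd. Thus $R$ is locally Noetherian and each non-zero element lies in finitely many maximal ideals. Such a domain is Noetherian \cite[Appendix, (E1.1)]{Nagata}. It is normal and Cohen--Macaulay of dimension three, since the $\cO_j$ are. For $j\ge1$, the ring $\cO_j$ is Gorenstein and $x_j$ lies over a smooth point of $\Spec A_0$. Hence $\omega_{A_0}\otimes_{A_0}R$ is a canonical module of $R$.

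Suppose that $\pi\colon Y\to\Spec R$ is a $\QQ$-Gorenstein finite cover of degree $d$, with $d<p$ if $\chr k=p$. Then $\pi$ is separable and tamely ramified in codimension one. Thus $K_Y\sim\pi^*K_R+\sum_Q(e_Q-1)Q$, where the $e_Q$ are the ramification indices. Put
\[
\Delta=\frac1d\,\pi_*\sum_Q(e_Q-1)Q .
\]
Its coefficients lie in $[0,1)$, and $d(K_R+\Delta)\sim\pi_*K_Y$ is $\QQ$-Cartier at every $\fm_j$. Every prime divisor of $R$ passes through a marked point and is a zero of some $f_i$, so it eventually belongs to $\mathcal S$. At a late stage, $\Delta$ is therefore admissible and supported on $\mathcal S$. This is impossible, since every stage is obstructed.
\end{proof}

\section{An application to factoriality}\label{S5}

Roberts \cite{Roberts} proved that an Abelian extension of a factorial local domain is free when its degree is prime to the residue characteristic. A converse is given in \cite[Corollary 4.1]{Tavanfar} for graded or complete local rings with an infinite residue field of characteristic different from two. Remark 4.4 there asks for a proof that covers residue characteristic two. The converse holds with no assumptions.

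\begin{corollary}
Let $R$ be a Noetherian normal domain. If every Galois double cover of $R$ is a free $R$-module, then $R$ is factorial.
\end{corollary}

\begin{proof}
We may assume that $R$ is not a field. If $R\oplus R(-L)$ is free, then taking determinants gives $L\sim0$. So in characteristic two the result follows from Proposition \ref{Wild}.

Assume that the fraction field $K$ has characteristic different from two. Let $T_0$ be the set of height one primes containing $2$, and let $T\supseteq T_0$ be a finite non-empty set of height one primes. Suppose that $f\in K^*$ has odd valuation at every member of $T$. Write $\dv(f)+2L_f=\Theta_f$ with $\Theta_f$ effective and reduced. By Lemma \ref{Trinomial}, the integral closure of $R$ in $K(\sqrt f)$ is isomorphic to $R\oplus R(-L_f)$. Hence $L_f\sim0$.

By the approximation theorem, we can choose three such functions $f_1,f_2,f_3$ so that any two of the $\Theta_{f_i}$ have only the members of $T$ in common. Their product again has odd valuation at every member of $T$, and
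\[
L_{f_1f_2f_3}=L_{f_1}+L_{f_2}+L_{f_3}-\sum_{P\in T}P .
\]
Therefore $\sum_{P\in T}P\sim0$ for every such $T$. Comparing $T_0$ with $T_0\cup\{P\}$ shows that every height one prime $P\notin T_0$ is principal. These primes generate the class group, again by approximation. So $R$ is factorial.
\end{proof}

\end{document}
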